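# A short proof that automorphisms of universal sofic groups are class-preserving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Păunescu proved that every automorphism of a metric ultraproduct of symmetric groups preserves the Hamming metric and every conjugacy class. We give a short, self-contained proof. The Klein four-group determines the lengths of involutions, and a counting inequality for three permutations then determines the length of every element.

## 1. Introduction

For $p\in S_n$, let $\|p\|$ be the proportion of points moved by $p$. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$ and positive integers $n_k\to\infty$. The associated *universal sofic group* is

$$G=\prod_k S_{n_k}\Big/\Big\{(p_k):\lim_{k\to\omega}\|p_k\|=0\Big\}.$$

The *length* of $g=[g_k]\in G$ is $\|g\|=\lim_{k\to\omega}\|g_k\|$. It is conjugation-invariant and satisfies $\|gh\|\le\|g\|+\|h\|$. The Hamming metric is $d(g,h)=\|g^{-1}h\|$. Throughout, an *involution* is an element $s$ with $s^2=1$, and the identity is allowed.

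**Theorem.**

1. *Every group isomorphism $\Phi:G\to H$ between universal sofic groups is an isometry. The ultrafilters and the sequences $(n_k)$ defining $G$ and $H$ may differ.*
2. *Every automorphism $\Phi$ of a universal sofic group $G$ is class-preserving: $\Phi(g)$ is conjugate to $g$ for every $g\in G$.*

No continuity of $\Phi$ is assumed.

### Previous work

For automorphisms, both statements are due to Păunescu [P, §4]. His proof first analyses the powers of the conjugacy classes of long cycles. It then takes the theorem of Herzog, Kaplan and Lev [HKL, Theorem 7], which characterizes the products of two cycles of prescribed lengths, and transfers it to the ultraproduct. It also uses the conjugacy criterion of Elek and Szabó [ES, Proposition 2.3(4)]. Alekseev and Thom [AT, Proposition 5.1] noted that the same proof applies to isomorphisms.

De Bondt and Thom [DT1, §3.2] worked with involutions in metric reduced products of symmetric groups. They showed that the order and the truncated addition on lengths of involutions can be recovered from the group structure. Proposition 3 below is the ultraproduct form of their observation. To obtain isometry on arbitrary elements, however, they invoke Păunescu's argument through [AT]. Their recent paper [DT2, §4.1] also relies on [P] for this fact.

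Recovering a measure algebra from the involutions of a group acting on it goes back to Dye [D]; see also Fremlin [F, 384D]. We do not use these reconstruction theorems.

### What is new

The contribution is the proof, and in particular the passage from involutions to arbitrary elements, which to my knowledge is new. It rests on the pointwise inequality

$$\|xy\|+\|xz\|+\|yz\|\le 1+\|x\|+\|y\|+\|z\|.$$

Every element can be written as $xy$, with $z$ chosen so that equality holds and the other five elements in the inequality are involutions. This one observation replaces both the Herzog–Kaplan–Lev theorem and its ultraproduct version. The lengths of involutions are handled by a single construction with commuting involutions, which replaces the analysis of products of long cycles.

The only step retained from [P] is the elementary Elek–Szabó criterion, which we prove as Lemma 1. The proof does not depend on any of the cited results.

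## 2. The conjugacy criterion

**Lemma 1** (Elek–Szabó). *If $g,h\in G$ satisfy $\|g^j\|=\|h^j\|$ for all $j\ge1$, then $g$ and $h$ are conjugate. In particular, involutions of equal length are conjugate.*

*Proof.* For $p\in S_n$, let $c_i(p)$ be the number of $i$-cycles of $p$, divided by $n$. Fixed points count as $1$-cycles. Write $g=[g_k]$ and $h=[h_k]$. Since $1-\|p^j\|=\sum_{i\mid j}i\,c_i(p)$, induction on $j$ gives $\lim_\omega c_j(g_k)=\lim_\omega c_j(h_k)$ for all $j$.

Match as many cycles of $g_k$ as possible, one-to-one, with cycles of $h_k$ of the same size. Let $r_k$ be the total number of unmatched cycles in the two permutations. Each permutation has at most $n_k/T$ cycles of size greater than $T$, so

$$\frac{r_k}{n_k}\le\sum_{i\le T}|c_i(g_k)-c_i(h_k)|+\frac2T$$

for every $T\ge1$. Hence $\lim_\omega r_k/n_k=0$.

Write $g_k$ and $h_k$ in cycle notation, with the matched cycles first and in corresponding order. Erasing the brackets gives two lists $x_1,\dots,x_{n_k}$ and $y_1,\dots,y_{n_k}$ of all the points. Define $\pi_k(x_i)=y_i$. The equation $\pi_kg_k(x_i)=h_k\pi_k(x_i)$ holds throughout the matched part. At any later position both sides equal $y_{i+1}$, unless a cycle ends at position $i$ in one of the lists. So the equation fails at most $r_k$ times, and $\pi=[\pi_k]$ satisfies $\pi g=h\pi$. ∎

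## 3. Involutions

Call $(a,b,c)\in[0,1]^3$ a *triangle* if each entry is at most the sum of the other two.

**Lemma 2.** *A triple $(a,b,c)\in[0,1]^3$ is a triangle if and only if $(a,b,c)=(\|s\|,\|t\|,\|st\|)$ for some commuting involutions $s,t\in G$.*

*Proof.* If $s,t$ are commuting involutions, then each of $s,t,st$ is the product of the other two. So their lengths form a triangle.

By the same symmetry, in proving the converse we may assume that $c$ is the largest entry. Then $0\le c-b\le a\le c$. Choose $m=\lfloor n_k/4\rfloor$ disjoint blocks of four points, and number the blocks $j=1,\dots,m$. Let

- $s_k$ act as $(12)(34)$ on the blocks with $j\le am$;
- $t_k$ act as $(13)(24)$ on the blocks with $(c-b)m<j\le cm$.

Each fixes all remaining points. These involutions commute, and their product is $(14)(23)$ on the blocks where both act. Thus $s_kt_k$ moves exactly the points in the blocks with $j\le cm$. The elements $s=[s_k]$ and $t=[t_k]$ are as required. ∎

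**Proposition 3.** *An isomorphism $\Phi:G\to H$ of universal sofic groups preserves the length of every involution.*

*Proof.* In either group, length is a bijection from the set of conjugacy classes of involutions onto $[0,1]$. It is injective by Lemma 1, and surjective by Lemma 2 applied to $(a,a,0)$. So there is a bijection $f:[0,1]\to[0,1]$ such that $\|\Phi(s)\|=f(\|s\|)$ for every involution $s\in G$. By Lemma 2,

$$(a,b,c)\text{ is a triangle}\iff(f(a),f(b),f(c))\text{ is a triangle}.$$

If $a<b$, then $(a/2,a/2,a)$ is a triangle and $(a/2,a/2,b)$ is not. Hence $f(a)\le 2f(a/2)<f(b)$. So $f$ is an increasing bijection, and $f(1)=1$.

For $a\le b$, the least $c$ that makes $(a,b,c)$ a triangle is $b-a$. Since $f$ preserves both triangles and order, $f(b-a)=f(b)-f(a)$. It follows that $f(j/m)=jf(1/m)=j/m$ for all integers $m\geq 1$ and $0\le j\le m$. Being increasing, $f$ is the identity. ∎

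## 4. Arbitrary elements

**Lemma 4.** *For all elements $x,y,z$ of a universal sofic group,*

$$\|xy\|\le 1+\|x\|+\|y\|+\|z\|-\|xz\|-\|yz\|.\tag{$*$}$$

*Moreover, for every element $g$ there are $x,y,z$ such that $g=xy$, equality holds in $(*)$, and $x,y,z,xz,yz$ are all involutions.*

*Proof.* In $S_n$, a point fixed by two permutations is fixed by their product. So a point moved by exactly $0,1,2,3$ of the permutations $x,y,z$ is moved by at most $0,2,3,3$, respectively, of $xy,xz,yz$. In each case the second count exceeds the first by at most one. Averaging over the points and taking the ultralimit gives $(*)$.

Now let $g=[g_k]$. We use the classical factorization of a rotation into two reflections. Identify each cycle of $g_k$ with the map $i\mapsto i+1$ on some $\mathbb Z/\ell\mathbb Z$, and on that cycle put

$$x_k(i)=1-i,\qquad y_k(i)=-i.$$

Then $x_k$ and $y_k$ are involutions, $g_k=x_ky_k$, and both fix every fixed point of $g_k$. Let $z_k$ swap the fixed points of $g_k$ in pairs, leaving at most one unpaired, and fix all other points.

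Put $x=[x_k]$, $y=[y_k]$ and $z=[z_k]$. The support of $z_k$ is disjoint from the supports of $x_k$ and $y_k$. Hence $xz$ and $yz$ are involutions, and

$$\|xz\|=\|x\|+\|z\|,\qquad \|yz\|=\|y\|+\|z\|.$$

The right side of $(*)$ is therefore $1-\|z\|$, which equals $\|g\|$. ∎

**Proof of the Theorem.** (1) Given $g\in G$, choose $x,y,z$ as in Lemma 4. Apply $(*)$ in $H$ to $\Phi(x),\Phi(y),\Phi(z)$, and then apply Proposition 3 to the five involutions:

$$
\begin{aligned}
\|\Phi(g)\|&\le 1+\|\Phi(x)\|+\|\Phi(y)\|+\|\Phi(z)\|-\|\Phi(xz)\|-\|\Phi(yz)\|\\
&=1+\|x\|+\|y\|+\|z\|-\|xz\|-\|yz\|\\
&=\|g\|.
\end{aligned}
$$

The same argument for $\Phi^{-1}$ gives the reverse inequality. So $\Phi$ preserves length, and hence distance.

(2) If $H=G$, then (1) gives $\|\Phi(g)^j\|=\|\Phi(g^j)\|=\|g^j\|$ for all $j\ge1$. By Lemma 1, $\Phi(g)$ is conjugate to $g$. ∎

## References

[AT] V. Alekseev and A. Thom, *On non-isomorphic universal sofic groups*, arXiv:2406.06741.

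[D] H. A. Dye, *On groups of measure preserving transformations. II*, Amer. J. Math. 85 (1963), 551–576.

[DT1] B. De Bondt and A. Thom, *On automorphism groups of metric reduced products of symmetric groups*, arXiv:2412.10802.

[DT2] B. De Bondt and A. Thom, *A universal sofic ultraproduct group with trivial outer automorphism group*, arXiv:2612.15138.

[ES] G. Elek and E. Szabó, *Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property*, Math. Ann. 332 (2005), 421–441.

[F] D. H. Fremlin, *Measure Theory, Volume 3: Measure Algebras*, Torres Fremlin, Colchester, 2004.

[HKL] M. Herzog, G. Kaplan and A. Lev, *Representation of permutations as products of two cycles*, Discrete Math. 285 (2004), 323–327.

[P] L. Păunescu, *All automorphisms of the universal sofic group are class-preserving*, Rev. Roumaine Math. Pures Appl. 59 (2014); arXiv:1306.3469.
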